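\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Pt}{P_{\rm top}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Regularity of Anosov Realizations on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every H\"older potential of zero pressure over a hyperbolic automorphism of the two-torus is realized as the geometric potential of an area-preserving Anosov diffeomorphism. We study how smooth this diffeomorphism can be. For each non-integer $r\in(1,3)$ we give a necessary and sufficient condition for a $C^r$ realization to exist. We deduce the optimal exponent for every H\"older class of potentials, and the exact exponent, always less than $3$, for every non-trivial smooth potential. We also give a negative answer to the question of Rodriguez Hertz on pressure functions in its original $C^\infty$ form. Finally, for each $r<3$ we construct a continuum of $C^r$ area-preserving Anosov diffeomorphisms with the same unmarked orbit spectrum, no two of which are $C^1$ conjugate. This answers a question of Kucherenko and Quas.
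\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a hyperbolic automorphism of $\T^2$, with eigenvalues of moduli $\lambda>1$ and $\lambda^{-1}$ and corresponding unit eigenvectors $e_u$ and $e_s$. If $T$ is an Anosov diffeomorphism homotopic to $L$, with invariant splitting $E^u\oplus E^s$, then by the work of Franks and Newhouse \cite{Franks,Newhouse} there is a homeomorphism $h$, homotopic to the identity, with $h\circ L=T\circ h$. The smooth classification is much finer. De la Llave, Marco and Moriy\'on showed that the multipliers at corresponding periodic orbits form a complete invariant (see \cite{dlL}). For area-preserving $T$ these are recorded by the cohomology class of the \emph{geometric potential} $\phi^u_T=-\log|D_uT|$, where $D_uT$ is the derivative along $E^u$.

One then wants to know which classes occur. Let $\phi$ be a H\"older function on $\T^2$ with topological pressure $\Pt(L,\phi)=0$, and let $\mu$ be its equilibrium state. A \emph{$C^r$ realization} of $\phi$, where $r>1$, is a $C^r$ area-preserving Anosov diffeomorphism $T$, with a conjugacy $h$ as above, such that $\phi^u_T\circ h$ is cohomologous to $\phi$. By uniqueness of equilibrium states, $h$ then carries $\mu$ to area. The notation $C^{1+H}$ stands for $C^{1+\epsilon}$ with an unspecified $\epsilon>0$. Our starting point is the following theorem of Kucherenko and Quas, which is closely related to Cawley's description \cite{C} of the Teichm\"uller space of $L$.

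\begin{thm*}[{\cite[Theorem 1]{KQ}}]
Every H\"older potential of zero pressure has a $C^{1+H}$ realization.
\end{thm*}

Neither \cite{C} nor \cite{KQ} determines the exponent. Both use charts in which the two invariant foliations are straight. Such an atlas is no smoother than the holonomies, which are never $C^2$ unless $T$ is smoothly conjugate to $L$ \cite{HK,Ghys,PR2}. We show that other charts do much better, and that the best possible regularity can be read off from $\phi$.

A \emph{rectangle} is a parallelogram $R=R(x;p,q)=x+[0,p]e_u+[0,q]e_s$. We put
\begin{gather*}
\Delta_R\phi=\phi(x)-\phi(x+pe_u)-\phi(x+qe_s)+\phi(x+pe_u+qe_s),\\
\omega_\phi(R)=\sum_{n\in\Z}\Delta_R(\phi\circ L^n).
\end{gather*}
The quantity $\omega_\phi$ is known as the temporal distance, or the periodic cycle functional \cite{KK}.

\begin{thm}\label{thm:main}
Let $\phi$ be a H\"older potential with $\Pt(L,\phi)=0$ and equilibrium state $\mu$. Let $1<r<3$, $r\ne2$. Then $\phi$ has a $C^r$ realization if and only if there is a constant $C$ such that
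\begin{equation}\label{eq:crit}
|\omega_\phi(R)|\le C\,\mu(R)^{(r-1)/2}
\end{equation}
for all rectangles $R$ of sufficiently small diameter.
\end{thm}

The upper limit $3$ cannot be raised. For $r\ge3$, condition \eqref{eq:crit} holds only for potentials cohomologous to a constant (Lemma \ref{lem:three}).

Write $r(\phi)$ for the supremum of those $r$ for which $\phi$ has a $C^r$ realization, and set
$$
\chi(\phi)=\max\Big\{-\int\phi\,d\nu\colon\ \nu\text{ is an $L$-invariant probability measure}\Big\}.
$$
This is the largest Lyapunov exponent of any realization. The variational principle gives $\chi(\phi)\ge\log\lambda$, with equality only if $\phi$ is cohomologous to a constant.

\begin{thm}\label{thm:exponent}
Let $\alpha>0$ be a non-integer and let $\phi\in C^\alpha(\T^2)$ have zero pressure. Then
\begin{equation}\label{eq:exponent}
r(\phi)\ \ge\ 1+\frac{\min(\alpha,2)\,\log\lambda}{\chi(\phi)}.
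\end{equation}
This bound is optimal for every $\alpha$:
\begin{itemize}
\item if $\alpha>2$, equality holds for every $\phi$ that is not cohomologous to a constant;
\item if $\alpha<2$, then for each $\chi>\log\lambda$ equality holds for some $\phi\in C^\alpha$ of zero pressure with $\chi(\phi)=\chi$.
\end{itemize}
\end{thm}

Thus a non-trivial $C^\infty$ potential has a $C^2$ realization if $\chi(\phi)<2\log\lambda$, has none if $\chi(\phi)>2\log\lambda$, and never has a $C^3$ realization.

The realization theorem was applied in \cite{KQ} to a problem about the \emph{pressure function} $t\mapsto\Pt(T,t\phi^u_T)$ of $T$.

\begin{question}[F. Rodriguez Hertz, see \cite{E}]\label{q:RH}
Must two homotopic $C^\infty$ area-preserving Anosov diffeomorphisms of $\T^2$ with the same pressure function be $C^\infty$ conjugate?
\end{question}

Kucherenko and Quas realized the potentials $\phi(kx)$, $k\in\N$, and obtained counterexamples of class $C^{1+H}$. By Theorem \ref{thm:exponent}, starting from a smooth $\phi$ can never give $C^\infty$ examples. However, their covering idea can be applied to the diffeomorphism itself. This elementary observation, together with an invariant that separates the lifts, settles Question \ref{q:RH}.

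\begin{thm}\label{thm:smooth}
Let $T$ be an area-preserving Anosov diffeomorphism of $\T^2$ of class $C^r$, where $1<r\le\infty$ or $r=\omega$, such that $\phi^u_T$ is not cohomologous to a constant. Then there are $C^r$ area-preserving Anosov diffeomorphisms $T=T_1,T_2,T_3,\dots$, all homotopic and with the same pressure function, no two of which are $C^1$ conjugate.
\end{thm}

Coverings give only countably many examples. Motivated by the results of Pollicott and Weiss \cite{PW} for shifts, Kucherenko and Quas asked whether uncountably many exist in the class $C^{1+H}$. Using Theorem \ref{thm:main} we find them in every class $C^r$ with $r<3$. Our examples even share the \emph{unmarked orbit spectrum}, that is, the multiset $\{(n,|D_uT^n(x)|)\colon T^nx=x\}$, which determines the pressure function.

\begin{thm}\label{thm:continuum}
For every $L$ and every $1<r<3$ there is a family, of the cardinality of the continuum, of $C^r$ area-preserving Anosov diffeomorphisms homotopic to $L$ that have the same unmarked orbit spectrum and of which no two are $C^1$ conjugate.
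\end{thm}

For comparison, Drach and Kaloshin \cite{DK} have constructed pairs of non-conjugate isospectral expanding circle maps, and have proved local rigidity for prevalent maps of high smoothness. We do not know whether Theorem \ref{thm:continuum} holds for $r\ge3$. Nor do we characterize the H\"older potentials with a $C^r$ realization when $r=2$ or $r\ge3$.

The proof of Theorem \ref{thm:main} has two ingredients. We split the logarithm of the area density into two parts, each of which is twice as regular in one variable as the whole. The splitting is modelled on Bony's paraproduct \cite{Bony}. It defines a Riemannian metric, and we pass to isothermal coordinates. The use of elliptic coordinates to gain regularity is familiar from the work of DeTurck and Kazdan \cite{DTK}. Lemma \ref{lem:f} below is a two-dimensional variant of a theorem of Street and Yao \cite{SY}, for which we give a direct proof.

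\section{Preliminary Results}

We write $|R|$ for the area of $R$ and $S_n\psi$ for Birkhoff sums. The positive constants $C$ and $c$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Large rectangles are regarded as immersed in $\T^2$.

\subsection{Foliated Charts and Temporal Distance}

Let $T$ be a $C^{1+H}$ area-preserving Anosov diffeomorphism, conjugate to $L$ by $h$. Rectangles for $T$ are the images of rectangles under $h$. For a H\"older function $\psi$ we define $\Delta_R\psi$ and $\omega_\psi(R)=\sum_n\Delta_R(\psi\circ T^n)$ using the four corners of $R$. The terms decay exponentially as $|n|\to\infty$. The sum is unchanged when a constant or a continuous coboundary is added to $\psi$, and $|\omega_\psi(TR)|=|\omega_\psi(R)|$.

The bundles $E^u$ and $E^s$ are H\"older and the holonomies are $C^{1+H}$ \cite{PR1}. Hence $\T^2$ is covered by \emph{foliated charts}. These are $C^{1+H}$ coordinates $(u,s)$, ranging over a product of intervals, in which the unstable leaves are $s=\text{const}$ and the stable leaves are $u=\text{const}$. We orient both foliations and use charts that respect the orientations. In such a chart the area is $e^F\,du\,ds$ with $F$ H\"older.

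An \emph{adapted coframe} is a pair of H\"older 1-forms which in foliated charts are given by
$$
\eta^u=e^{b}\,du,\qquad \eta^s=e^{a}\,ds,\qquad a+b=F.
$$
Since $T$ preserves area, there is a H\"older function $\varphi$ with
\begin{equation}\label{eq:pullback}
T^*\eta^u=\pm e^{-\varphi}\eta^u,\qquad T^*\eta^s=\pm e^{\varphi}\eta^s.
\end{equation}
If $\eta^u$ restricts to arc length on unstable leaves, then $\varphi=\phi^u_T$. Any other adapted coframe has the form $(e^{-g}\eta^u,e^g\eta^s)$, and passing to it adds $g\circ T-g$ to $\varphi$.

The next lemma is a form of the local product structure of Gibbs measures.

\begin{lem}\label{lem:F}
If $R$ is a rectangle in a foliated chart, then $\Delta_RF=\omega_{\phi^u_T}(R)$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be the ends of a stable segment in the chart. For large $n$ its image under $T^n$ lies well inside one of finitely many fixed charts $(\tilde u,\tilde s)$, in which $\eta^u=e^{\tilde b}d\tilde u$. Near the segment, $\tilde u\circ T^n$ is a function $k(u)$ of $u$ alone. By \eqref{eq:pullback} we have $b-S_n\varphi-\tilde b\circ T^n=\log|k'(u)|$, and this takes the same value at $x$ and $y$. Letting $n\to\infty$ gives
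$$
b(y)-b(x)=\sum_{n\ge0}\big[\varphi(T^ny)-\varphi(T^nx)\big].
$$
Therefore $\Delta_Rb=\sum_{n\ge0}\Delta_R(\varphi\circ T^n)$. The same argument for $T^{-1}$ gives $\Delta_Ra=\sum_{n<0}\Delta_R(\varphi\circ T^n)$. Adding the two proves the lemma.
\end{proof}

\begin{lem}\label{lem:upper}
Let $\psi\in C^\beta(\T^2)$, where $0<\beta<2$ and $\beta\neq1$. If $\beta>1$, assume also that $E^u$ and $E^s$ are $C^\beta$. Then $|\omega_\psi(R)|\le C|R|^{\beta/2}$ for all small rectangles $R$.
\end{lem}

\begin{proof}
Let $p_n$ and $q_n$ be the lengths, in an adapted metric, of the longer unstable side and the longer stable side of $T^nR$. Each iteration increases $p_n$ and decreases $q_n$ by factors that are bounded, and bounded away from $1$. While both lengths are below a fixed $\delta_0$, the rectangle lies in a foliated chart, so $p_nq_n\asymp|R|$. Replacing $R$ by an iterate, we may assume that $p_0\asymp q_0\asymp\delta:=|R|^{1/2}$. By symmetry it suffices to sum over $n\ge0$.

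If $\beta<1$, then $|\Delta_{T^nR}\psi|\le Cq_n^\beta$, and the sum is $O(\delta^\beta)$. If $\beta>1$, the foliated charts may be taken to be $C^\beta$. As long as $p_n\le\delta_0$ we have
$$
|\Delta_{T^nR}\psi|\le Cq_np_n^{\beta-1}\le Cq_n^{2-\beta}\delta^{2\beta-2},
$$
and these terms sum to $O(\delta^\beta)$. When $p_n$ first exceeds $\delta_0$ we have $q_n\le C\delta^2$. From then on we use $|\Delta_{T^nR}\psi|\le Cq_n$, so the remaining terms sum to $O(\delta^2)$.
\end{proof}

\subsection{Potentials over the Linear Automorphism}

Let $\phi$ be H\"older with $\Pt(L,\phi)=0$, and write $\chi=\chi(\phi)$. The Gibbs property \cite{Bowen} says that if $R$ has unstable sides $\asymp\lambda^{-n}$ and stable sides $\asymp\lambda^{-k}$, then
\begin{equation}\label{eq:gibbs}
\mu(R)\asymp\exp\sum_{j=-k}^{n-1}\phi(L^jx)\qquad\text{for all }x\in R.
\end{equation}
By specification, an orbit segment of length $N$ is shadowed by a periodic orbit of period $N+O(1)$. The average of $\phi$ on that orbit is at least $-\chi$. Hence $S_N\phi\ge-N\chi-C$, and \eqref{eq:gibbs} gives
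\begin{equation}\label{eq:compare}
|R|\le C\mu(R)^{(\log\lambda)/\chi}\qquad\text{for all small }R.
\end{equation}

We also use Fourier obstructions to the cohomological equation, as in \cite{Veech}. For a H\"older function $\phi$ and $m\in\Z^2\setminus\{0\}$, let
$$
c_\phi(m)=\sum_{n\in\Z}\widehat{\phi\circ L^n}(m)=\sum_{n\in\Z}\widehat\phi\big((L^{t})^{n}m\big).
$$
The series converges absolutely, since $\widehat\phi$ decays like a power and $(L^t)^nm$ grows exponentially in $|n|$.

\begin{lem}\label{lem:fourier}
A H\"older function $\phi$ is cohomologous to a constant if and only if $c_\phi(m)=0$ for all $m\ne0$.
\end{lem}

\begin{proof}
For a coboundary the series telescopes. Conversely, suppose that $c_\phi=0$, and subtract a constant so that $\int\phi=0$. The functional $\psi\mapsto\sum_n\int\psi\cdot(\phi\circ L^n)$ then vanishes on trigonometric polynomials. By exponential decay of correlations it is continuous in every H\"older norm, and $\phi$ is a limit of trigonometric polynomials in some H\"older norm. Taking $\psi=\phi$ shows that $\phi$ has zero asymptotic variance. By \cite[Chapter 4]{PP} its periodic sums vanish, so it is a coboundary by Liv\v{s}ic's theorem.
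\end{proof}

The following lemma, a version of the rigidity in \cite{Ghys,PR2}, explains the range of $r$ in Theorem \ref{thm:main}.

\begin{lem}\label{lem:three}
If $|\omega_\phi(R)|\le C\mu(R)$ for all small $R$, then $\phi$ is cohomologous to a constant.
\end{lem}

\begin{proof}
The function $\omega_\phi$ is additive under subdivision of rectangles, so it extends to a signed measure with bounded density with respect to $\mu$. This measure is $L^2$-invariant and $\mu$ is mixing, so it is a multiple of $\mu$. On a square of side $N$ we have $\omega_\phi=O(\log N)$, while $\mu$, counted with multiplicity, is $\asymp N^2$. Hence $\omega_\phi=0$. For $m\neq 0$, the $m$th Fourier coefficient of $x\mapsto\omega_\phi(R(x;p,q))$ is
$$
(e^{2\pi ip\,m\cdot e_u}-1)(e^{2\pi iq\,m\cdot e_s}-1)\,c_\phi(m).
$$
The eigendirections are irrational, so $c_\phi(m)=0$, and Lemma \ref{lem:fourier} applies.
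\end{proof}

\section{Anosov realization with prescribed regularity}

In this section we prove Theorem \ref{thm:main} in several steps, and then deduce Theorem \ref{thm:exponent}. Put $\beta=r-1$ and $\gamma=\beta/2$. The assumption $r<3$ enters through the inequalities $\gamma<1$ and $\beta-1<\gamma$.

\subsection{Necessity of the condition}

Let $T$ be a $C^{1+\beta}$ realization of $\phi$. Then $E^u$ and $E^s$ are $C^\beta$. This is an instance of the invariant section theorem \cite{HPS}, and we recall the argument.

A Birkhoff average of $\phi^u_T$ is cohomologous to $\phi^u_T$, so there is an adapted coframe with $\Lambda=e^{-\varphi}>1$. In a smooth coframe uniformly close to it, $DT$ is close to $\diag(\pm\Lambda,\pm\Lambda^{-1})$. The map $T$ acts on line fields of slope $|w|\le1$ by $(\Gamma w)(Tx)=G(x,w(x))$, where $G$ is fractional linear in $w$ with $C^\beta$ coefficients. The product $|\partial_wG(x,w)|\,\|DT(x)^{-1}\|^\beta$ is close to $\Lambda(x)^{\beta-2}$, and so is uniformly less than $1$.

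For $\beta<1$ it follows that $[\Gamma w]\le\theta[w]+C$ with $\theta<1$, where $[\,\cdot\,]$ is the $\beta$-H\"older seminorm over pairs of sufficiently close points. For $\beta>1$ the chain rule gives such an inequality first for $\|Dw\|_\infty$, and then, with this bounded, for the $(\beta-1)$-H\"older seminorm of $Dw$. So the iterates of a smooth line field stay bounded in $C^\beta$. They converge uniformly to $E^u$, which is therefore $C^\beta$. The same holds for $E^s$.

In particular $\phi^u_T\in C^\beta$, and Lemma \ref{lem:upper} yields
$$
|\omega_\phi(R)|=|\omega_{\phi^u_T}(hR)|\le C|hR|^\gamma=C\mu(R)^\gamma,
$$
which is \eqref{eq:crit}.

\subsection{Construction of a good coframe}

Now assume \eqref{eq:crit}, and let $T$ be a $C^{1+H}$ realization of $\phi$, as provided by \cite{KQ}. We will conjugate $T$ by a $C^1$ diffeomorphism to a $C^r$ area-preserving map. By Lemma \ref{lem:F}, in each small foliated chart
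\begin{equation}\label{eq:mixed}
|F(u,s)-F(u',s)-F(u,s')+F(u',s')|\le C|u-u'|^\gamma|s-s'|^\gamma.
\end{equation}

Call a foliated chart \emph{regular} if $F\in C^\gamma$. Given a small chart centred at $(0,0)$, replace $u$ by $\int_0^ue^{F(t,0)}dt$ and $s$ by $\int_0^se^{F(0,t)-F(0,0)}dt$. The new $F$ vanishes on both axes and still satisfies \eqref{eq:mixed}, so the new chart is regular. Thus the regular charts form an atlas $\cA$.

The transition maps of $\cA$, and also the map $T$ written in two of its charts, are locally of the form $(u,s)\mapsto(k(u),l(s))$, where
$$
\log|k'(u)|+\log|l'(s)|=F(u,s)-\tilde F(k(u),l(s)).
$$
Hence $k$ and $l$ are $C^{1+\gamma}$. Since $\beta<1+\gamma$, the space $C^\beta(\cA)$ of functions that are $C^\beta$ in regular charts is well defined, and it contains partitions of unity.

We call an adapted coframe \emph{good} if, locally in regular charts, $a$ and $b$ are $C^\gamma$ and
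\begin{itemize}
\item when $\beta<1$: $a$ is uniformly $\beta$-H\"older in $u$, and $b$ is uniformly $\beta$-H\"older in $s$;
\item when $\beta>1$: $\partial_ua$ and $\partial_sb$ exist and are $C^{\beta-1}$ in $(u,s)$.
\end{itemize}
A change of regular chart adds a $C^\gamma$ function of $s$ to $a$ and a $C^\gamma$ function of $u$ to $b$. It multiplies $\partial_u$ and $\partial_s$ by $C^\gamma$ functions. As $\gamma>\beta-1$, goodness does not depend on the chart. For the same reason it is preserved by $T^*$, up to the signs in \eqref{eq:pullback}. It is also immediate from the definition that, for a good coframe $(\eta^u,\eta^s)$,
\begin{equation}\label{eq:gauge}
(e^{-g}\eta^u,e^{g}\eta^s)\text{ is good}\iff g\in C^\beta(\cA).
\end{equation}

We will repeatedly use the standard fact that, for $0<\sigma<1$,
\begin{equation}\label{eq:dyadic}
\|g_k\|_\infty\le C2^{-\sigma k},\quad \|Dg_k\|_\infty\le C2^{(1-\sigma)k}\quad\Longrightarrow\quad\sum_{k\ge0}g_k\in C^\sigma.
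\end{equation}

\begin{lem}\label{lem:good}
There is a good coframe on $\T^2$. For such a coframe the function $\varphi$ in \eqref{eq:pullback} belongs to $C^\beta(\cA)$.
\end{lem}

\begin{proof}
We first work near a point of a regular chart. Multiplying $F$ by smooth cutoff functions of $u$ and of $s$, we may assume that $F$ is a compactly supported $C^\gamma$ function on $\R^2$ satisfying \eqref{eq:mixed}. For $j\ge0$, let $P_j$ and $Q_j$ be convolution with a smooth compactly supported mollifier at scale $2^{-j}$, in the variables $u$ and $s$ respectively. Let $P_{-1}=Q_{-1}=0$, and put
$$
F_{jk}=(P_j-P_{j-1})(Q_k-Q_{k-1})F.
$$
For $l+m\le2$ we have
\begin{equation}\label{eq:blocks}
\|\partial_u^l\partial_s^mF_{jk}\|_\infty\le C\,2^{(l-\gamma)j}\,2^{(m-\gamma)k}.
\end{equation}
Indeed, when $j,k\ge1$ the kernel has mean zero in each variable, so under the integral $F$ may be replaced by the double difference in \eqref{eq:mixed}. When $j=0$ or $k=0$ it is enough that $F\in C^\gamma$. We split $F=a+b$, where
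$$
a=\sum_{j\le k}F_{jk},\qquad b=\sum_{j>k}F_{jk}.
$$

Let $a_k=\sum_{j\le k}F_{jk}$ for fixed $k$. Since $0<\gamma<1$, summing \eqref{eq:blocks} over $j$ gives
\begin{align*}
\|a_k\|_\infty&\le C2^{-\gamma k},&\|Da_k\|_\infty&\le C2^{(1-\gamma)k},\\
\|\partial_ua_k\|_\infty&\le C2^{(1-\beta)k},&\|D\partial_ua_k\|_\infty&\le C2^{(2-\beta)k}.
\end{align*}
By \eqref{eq:dyadic} we have $a\in C^\gamma$, and $\partial_ua\in C^{\beta-1}$ if $\beta>1$. If $\beta<1$ we group the terms by $j$ instead. The function $a^j=\sum_{k\ge j}F_{jk}$ satisfies $\|a^j\|_\infty\le C2^{-\beta j}$ and $\|\partial_ua^j\|_\infty\le C2^{(1-\beta)j}$, so $a$ is uniformly $\beta$-H\"older in $u$. The estimates for $b$ are symmetric. Thus good coframes exist locally.

Cover $\T^2$ by finitely many open sets carrying good coframes, and take a subordinate partition of unity $\rho_i\in C^\beta(\cA)$. In any regular chart let $(a_{(i)},b_{(i)})$ represent the $i$th coframe, and put $a=\sum\rho_ia_{(i)}$ and $b=\sum\rho_ib_{(i)}$. This defines a global adapted coframe. On the $j$th open set it differs from the $j$th coframe by $g=\sum_i\rho_i(a_{(i)}-a_{(j)})$. Using \eqref{eq:gauge} in both directions, we see that $g$ is $C^\beta$ and that the global coframe is good.

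Its pullback $(e^{-\varphi}\eta^u,e^\varphi\eta^s)$ is good as well, so $\varphi\in C^\beta(\cA)$ by \eqref{eq:gauge}.
\end{proof}

\subsection{Definition of the new smooth structure}

Fix a good coframe and let $\Omega=\eta^u+i\eta^s$. The theorem of Korn and Lichtenstein (see \cite{Chern}) states that a H\"older Riemannian metric on a surface has local isothermal coordinates of class $C^{1+H}$. Applied to $|\Omega|^2$, it gives local complex coordinates in which $\Omega$ is a multiple of $dz$. Their transition maps are holomorphic, so they make the torus a Riemann surface of genus one. Hence there are a lattice $\mathcal L$ and a $C^{1+H}$ diffeomorphism $z\colon\T^2\to\C/\mathcal L$ such that
$$
\Omega=f\,dz,
$$
with $f$ continuous and nowhere zero. We give the torus the smooth structure defined by $z$. The classes $C^1$ and $C^\sigma$, $\sigma<1$, are the same for $z$ as for $\cA$.

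\begin{lem}\label{lem:f}
The function $f$ is $C^\beta$ in the coordinate $z$.
\end{lem}

\begin{proof}
Let $\zeta$ be a $C^1$ function supported in a small disc of radius $\delta$. Computing $\int d\zeta\wedge\Omega$ in the coordinate $z$ and in a regular chart, we obtain
\begin{equation}\label{eq:weak}
2i\int f\,\partial_{\bar z}\zeta\,dA=\int\big(ie^a\,\partial_u\zeta-e^b\,\partial_s\zeta\big)\,du\,ds,
\end{equation}
where $dA$ is Lebesgue measure in $z$.

Let $\sigma=\beta$ if $\beta<1$, and $\sigma=\beta-1$ otherwise. In both cases $e^a$ is $\sigma$-H\"older in $u$ and $e^b$ is $\sigma$-H\"older in $s$. Let $(u_0,s_0)$ be the centre of the disc. Subtracting $e^{a(u_0,s)}$ from $e^a$ and $e^{b(u,s_0)}$ from $e^b$ does not change the right side of \eqref{eq:weak}. Therefore
\begin{equation}\label{eq:test}
\Big|\int f\,\partial_{\bar z}\zeta\,dA\Big|\le C\delta^{2+\sigma}\|D\zeta\|_\infty.
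\end{equation}

Let $\kappa$ be a smooth, compactly supported, radial function on $\C$ with integral $1$, and let $\kappa_\delta=\delta^{-2}\kappa(\cdot/\delta)$. The smooth function $\xi=\frac1{\pi z}*(\kappa_1-\kappa_2)$ satisfies $\partial_{\bar z}\xi=\kappa_1-\kappa_2$. By radial symmetry $\xi(z)=\frac1{\pi z}\int_{|w|<|z|}(\kappa_1-\kappa_2)\,dA$, so $\xi$ has compact support. Now $\kappa_\delta-\kappa_{2\delta}=\partial_{\bar z}\big(\delta^{-1}\xi(\cdot/\delta)\big)$. Applying \eqref{eq:test} to the translates of $\delta^{-1}\xi(\cdot/\delta)$ and of its first derivatives gives
$$
\|f*(\kappa_\delta-\kappa_{2\delta})\|_\infty\le C\delta^\sigma,\qquad\|D(f*(\kappa_\delta-\kappa_{2\delta}))\|_\infty\le C\delta^{\sigma-1}.
$$
Summing over $\delta=2^{-k}$ and using \eqref{eq:dyadic}, we get $f\in C^\sigma$. This finishes the case $\beta<1$.

If $\beta>1$, we integrate by parts on the right of \eqref{eq:weak}. This shows that, in the sense of distributions,
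$$
2i\,\partial_{\bar z}f=\big(ie^{-b}\partial_ua-e^{-a}\partial_sb\big)\,|f|^2.
$$
The right side is $C^{\beta-1}$, so $f\in C^\beta$ by the Schauder estimate for $\partial_{\bar z}$.
\end{proof}

\subsection{Differentiability of $T$ in the new structure}

The function $\varphi$ is also $C^\beta$ in the coordinate $z$. For $\beta<1$ this is contained in Lemma \ref{lem:good}. For $\beta>1$ we write
$$
d\varphi=(e^{-b}\partial_u\varphi)\,\eta^u+(e^{-a}\partial_s\varphi)\,\eta^s.
$$
The coefficients are $C^{\beta-1}$ by Lemma \ref{lem:good}, and the forms are $C^\beta$ in $z$ by Lemma \ref{lem:f}. So $d\varphi$ is $C^{\beta-1}$ in $z$.

Let $M(z)$ be the real $2\times2$ matrix of multiplication by $f(z)$. In the coordinate $z$ the map $T$ is $C^1$, and \eqref{eq:pullback} reads
$$
DT(z)=M(Tz)^{-1}\diag\big(\pm e^{-\varphi(z)},\pm e^{\varphi(z)}\big)\,M(z).
$$
If $\beta<1$, the right side is $C^\beta$. If $\beta>1$, it is $C^1$, so $T$ is $C^2$, and then the right side is $C^\beta$. In both cases $T$ is $C^{1+\beta}$.

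It remains to normalize the area. Identify $\C/\mathcal L$ with $\T^2$ by a real linear map, chosen so that $z$ is homotopic to the identity. The invariant probability measure has a positive $C^\beta$ density $\rho$, proportional to $|f|^2$. Since $\beta$ is not an integer, there is a $C^{1+\beta}$ diffeomorphism of $\T^2$, homotopic to the identity, with Jacobian $\rho$. This is the periodic form of the theorem of Dacorogna and Moser \cite{DM}. For instance, one may take $x\mapsto x+\nabla v(x)$, where $v\in C^{2+\beta}(\T^2)$ solves $\det(I+D^2v)=\rho$; see \cite{CL}.

Conjugating by this diffeomorphism gives a $C^r$ area-preserving map. It is $C^1$ conjugate to the original $T$, so it is Anosov and realizes $\phi$. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{The optimal exponent}

For a smooth potential we need to know that $\omega_\phi$ is large at every place and every scale.

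\begin{lem}\label{lem:lower}
Suppose that $\phi\in C^{2+\epsilon}(\T^2)$, where $0<\epsilon<1$, is not cohomologous to a constant. Then there is $c>0$ such that, for all large $n$, every square $Q=R(y;\lambda^{-n},\lambda^{-n})$ contains a rectangle $R$ with $|\omega_\phi(R)|\ge c\lambda^{-2n}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:fourier} there is $m\ne0$ with $c_\phi(m)\ne0$. Fix $p>0$ with $p\,m\cdot e_u\notin\Z$. Write $\partial_s$ for the derivative along $e_s$, and let $\Delta^2g(x)=g(x+2pe_u)-2g(x+pe_u)+g(x)$. Define
$$
\Theta=\sum_{j\in\Z}\Delta^2\partial_s(\phi\circ L^j).
$$
The $j$th term is $O(\lambda^{-j})$ for $j\ge0$. Since $\partial_s\phi\in C^{1+\epsilon}$, it is $O(\lambda^{|j|}\lambda^{-(1+\epsilon)|j|})$ for $j<0$. So $\Theta$ is continuous, and integrating term by term gives
\begin{equation}\label{eq:theta}
\omega_\phi(R(x+pe_u;p,q))-\omega_\phi(R(x;p,q))=\int_0^q\Theta(x+te_s)\,dt.
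\end{equation}
Moreover,
$$
\widehat\Theta(m)=2\pi i\,(m\cdot e_s)\,(e^{2\pi ip\,m\cdot e_u}-1)^2\,c_\phi(m)\ne0.
$$
Hence $|\Theta|\ge c$ on some disc $B$. By minimality of the unstable foliation, there is $\ell$ such that every unstable segment of length $\ell$ meets the concentric disc $\frac12B$.

Fix $n_0$ with $\lambda^{n_0}\ge\ell+2p$. The rectangle $L^{n+n_0}Q$ has unstable sides $\lambda^{n_0}$ and stable sides $q=\lambda^{-2n-n_0}$. It therefore contains $R(x;2p,q)$ for some $x\in\frac12B$. For large $n$, \eqref{eq:theta} shows that $|\omega_\phi|\ge cq/2$ on one of the two halves of $R(x;2p,q)$. We take $R$ to be the preimage of that half under $L^{n+n_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $\alpha<2$. Lemma \ref{lem:upper} for $T=L$, followed by \eqref{eq:compare}, gives
$$
|\omega_\phi(R)|\le C|R|^{\alpha/2}\le C\mu(R)^{\alpha\log\lambda/(2\chi)}.
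$$
So \eqref{eq:exponent} follows from Theorem \ref{thm:main}. For $\alpha>2$ we apply this with exponents increasing to $2$.

When $\chi>\log\lambda$, the right side of \eqref{eq:exponent} is less than $3$. By Theorem \ref{thm:main}, equality therefore holds as soon as there are rectangles $R_n$, with diameters tending to $0$, such that
\begin{equation}\label{eq:bad}
\mu(R_n)\le Ce^{-2n\chi},\qquad|\omega_\phi(R_n)|\ge c\lambda^{-n\min(\alpha,2)}.
\end{equation}

Suppose that $\alpha>2$ and that $\phi$ is not cohomologous to a constant. Integrating against an invariant measure with $\int\phi\,d\nu=-\chi$, we find for each $n$ a point $y_n$ with $\sum_{j=-n}^{n-1}\phi(L^jy_n)\le-2n\chi$. By \eqref{eq:gibbs} the square $R(y_n;\lambda^{-n},\lambda^{-n})$ has measure at most $Ce^{-2n\chi}$. Lemma \ref{lem:lower} provides a rectangle inside it satisfying \eqref{eq:bad}.

Now let $\alpha<2$ and $\chi>\log\lambda$ be given. Choose $\psi\ge0$, smooth away from $0$, with $\psi(ue_u+se_s)=(u^2+s^2)^{\alpha/2}$ near $0$. Then $\psi\in C^\alpha$. The function $t\mapsto\Pt(L,t\psi)$ is continuous, equals $\log\lambda$ at $t=0$, and tends to infinity. Choose $t>0$ at which it equals $\chi$, and let $\phi=t\psi-\chi$. Then $\phi$ has zero pressure and $\chi(\phi)=-\phi(0)=\chi$.

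Let $R_n=R(0;\lambda^{-n},\lambda^{-n})$. By \eqref{eq:gibbs}, $\mu(R_n)\asymp e^{-2n\chi}$. There is $n_1$ such that for $|j|\le n-n_1$,
$$
\Delta_{R_n}(\psi\circ L^j)=(p^2+q^2)^{\alpha/2}-p^\alpha-q^\alpha\le0,\qquad p=\lambda^{j-n},\quad q=\lambda^{-j-n}.
$$
The term with $j=0$ equals $-(2-2^{\alpha/2})\lambda^{-n\alpha}$. Estimating along the short sides, the terms with $|j|>n-n_1$ sum to $O(\lambda^{-2n\min(\alpha,1)})=o(\lambda^{-n\alpha})$. So \eqref{eq:bad} holds.
\end{proof}

\section{Application to the smooth conjugacy problem}

Every homeomorphism of $\T^2$ commuting with $L$ is affine \cite{AP}. Its translation part is a fixed point of $L$, so there are only countably many such maps. Suppose that $(T,h)$ and $(T',h')$ realize $\phi$ and $\phi'$, and that $g$ is a $C^1$ conjugacy from $T$ to $T'$. Then $A=h'^{-1}\circ g\circ h$ is one of these affine maps, and
\begin{equation}\label{eq:affine}
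\phi'\circ A\ \text{ is cohomologous to }\ \phi.
\end{equation}

\subsection{Smooth examples}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $T=h\circ L\circ h^{-1}$ with $h$ homotopic to the identity. The map $h$ is H\"older, and hence so is $\phi=\phi^u_T\circ h$. Lift $h$ to $\tilde h\colon\R^2\to\R^2$, and let $\tilde T=\tilde h\circ L\circ\tilde h^{-1}$, which is a lift of $T$. The formulas
$$
T_k(x)=\tfrac1k\tilde T(kx),\qquad h_k(x)=\tfrac1k\tilde h(kx)
$$
define a $C^r$ diffeomorphism of $\T^2$ homotopic to $L$ and a conjugacy from $L$ to it. Since $DT_k^n(x)=DT^n(kx)$, the map $T_k$ is area-preserving and Anosov, and it realizes $\phi_k(x)=\phi(kx)$. Multiplication by $k$ is a finite-to-one factor map from $L$ to itself, so $\Pt(L,t\phi_k)=\Pt(L,t\phi)$ for all $t$; see \cite[Section 4]{KQ}. Thus all the $T_k$ have the same pressure function.

For a H\"older function $\psi$ not cohomologous to a constant, let $d(\psi)$ be the least value of $\gcd(m_1,m_2)$ over all $m=(m_1,m_2)\neq0$ with $c_\psi(m)\ne0$. By Lemma \ref{lem:fourier} this is well defined and depends only on the cohomology class. If $A(x)=Bx+v$ is a homeomorphism commuting with $L$, then $|c_{\psi\circ A}(B^tm)|=|c_\psi(m)|$, and so $d(\psi\circ A)=d(\psi)$.

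On the other hand, $c_{\phi_k}$ vanishes off $k\Z^2$, and $c_{\phi_k}(km)=c_\phi(m)$. Hence $d(\phi_k)=k\,d(\phi)$. By \eqref{eq:affine}, no two of the $T_k$ are $C^1$ conjugate.
\end{proof}

The theorem applies, for example, to the real-analytic map $T(x_1,x_2)=L(x_1+\epsilon\sin2\pi x_2,\,x_2)$ with small $\epsilon\ne0$, since its unstable multiplier at $0$ does not have modulus $\lambda$. So the answer to Question \ref{q:RH} is negative in the homotopy class of every $L$.

\subsection{A continuum of isospectral examples}

We permute periodic orbits by exchanging marked blocks, as in the marker method of symbolic dynamics \cite{BLR}. Such exchanges are discontinuous on the torus. We therefore build our potentials from Cantor staircases, which do not see the discontinuities.

Let $W=I\times J$ be the interior of a small rectangle of a Markov partition for $L$, written in linear coordinates $(u,s)$. By the Markov property, the set of points of $W$ that return to $W$ is a disjoint union of open strips $I_{\mathsf e}\times J$. Here $\mathsf e$ runs over a countable alphabet $\cE$. On the strip labelled $\mathsf e$ the first return time is a constant $\tau(\mathsf e)$, and $L^{\tau(\mathsf e)}$ maps this strip onto a strip $I\times J_{\mathsf e}$. By Poincar\'e recurrence, $\bigcup I_{\mathsf e}$ is dense in $I$ and $\bigcup J_{\mathsf e}$ is dense in $J$.

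\begin{lem}\label{lem:stairs}
Let $0<\gamma<1$. If $W$ is small enough, then $\cE$ is infinite and there are non-zero $\gamma$-H\"older functions $f,g\colon\R\to[0,1]$ with the following properties. The function $f$ vanishes off $I$ and is constant on each $I_{\mathsf e}$. The function $g$ vanishes off $J$ and is constant on each $J_{\mathsf e}$.
\end{lem}

\begin{proof}
Choose $N$ with $\lfloor\lambda^N\rfloor-2N>\lambda^{\gamma N}$. Let $\ell=\lambda^{-N}/4$, and suppose that $\diam W<\ell\lambda^{-N}$. An unstable segment $\Sigma$ of length $\ell$ contains $\lfloor\lambda^N\rfloor$ non-overlapping pieces of length $\ell\lambda^{-N}$. For $0\le j<N$ the segment $L^j\Sigma$ has length less than $1/4$. So it meets $W$ in at most one interval, and this interval meets the images of at most two pieces. Thus at least $\lfloor\lambda^N\rfloor-2N$ pieces avoid $W$ for $N$ steps, and $L^N$ maps each of them onto a segment of length $\ell$. Repeating the argument, we obtain a subset of $\Sigma$ of Hausdorff dimension greater than $\gamma$ whose forward orbit avoids $W$.

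Take $\Sigma$ to be a forward image of a segment in $W$. Each point of the subset then had a last visit to $W$, which lies in $K\times J$, where $K=I\setminus\bigcup I_{\mathsf e}$. So the subset is covered by finitely many affine copies of $K$, and $\dim_HK>\gamma$. In particular $K$ is infinite, and hence so is $\cE$.

By Frostman's lemma, a compact subset of $K$ carries a probability measure whose distribution function $G$ is $\gamma$-H\"older. We take $f=G(1-G)$. The same construction for $L^{-1}$ gives $g$.
\end{proof}

Write $f(\mathsf e)$ and $g(\mathsf e)$ for the constant values in Lemma \ref{lem:stairs}. By density there are letters $\mathsf p$ and $\mathsf q$, possibly equal, with $g(\mathsf p)f(\mathsf q)>0$. Choose distinct letters $\mathsf a,\mathsf b,\mathsf c,\mathsf e_1,\mathsf e_2,\dots$, all different from $\mathsf p$ and $\mathsf q$, and form the \emph{blocks}
$$
B_k^0=\mathsf a\,\mathsf e_k\,\mathsf b\,\mathsf c,\qquad B_k^1=\mathsf a\,\mathsf b\,\mathsf e_k\,\mathsf c\qquad(k\in\N).
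$$
Both have the same total return time $\tau_k$. The points of $W$ whose itinerary begins with $B_k^i$ form a strip $I_k^i\times J$, and $L^{\tau_k}$ induces an affine bijection $I_k^i\to I$ of slope $\pm\lambda^{\tau_k}$. Let $f_k^i$ be the composition of $f$ with this bijection, extended by zero. Put $\epsilon_k=2^{-k}\lambda^{-\tau_k}$. For $\bi=(i_k)\in\{0,1\}^\N$ define
$$
\psi_\bi(u,s)=g(s)\sum_{k\ge1}\epsilon_kf_k^{i_k}(u)\quad\text{on }W,\qquad\psi_\bi=0\quad\text{off }W.
$$
The series converges in $C^\gamma$. So $\psi_\bi$ is $\gamma$-H\"older on $\T^2$, and $0\le\psi_\bi\le1$.

\begin{lem}\label{lem:iso}
For each $n$, the multiset $\{S_n\psi_\bi(x)\colon L^nx=x\}$ does not depend on $\bi$. If $\bi\ne\bj$, then $\psi_\bi$ and $\psi_\bj$ are not cohomologous.
\end{lem}

\begin{proof}
A periodic point in $W$ has a periodic itinerary in $\cE^\Z$, and this itinerary determines the point. Conversely, take a periodic sequence containing at least three distinct letters. Extend the branches of the return map affinely to the closed strips. There is a unique periodic orbit of these branches in $\overline W$ that follows the sequence. If one of its $u$-coordinates were an endpoint of $I$, then all of them would be. This is impossible, because at most two of the $I_{\mathsf e}$ share an endpoint with $I$. The same argument applies to the $s$-coordinates, so the orbit lies in $W$.

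Thus periodic sequences containing a block, taken up to shift, correspond bijectively to periodic orbits of $L$ whose itinerary contains a block. The least period of the orbit is the total return time over a least period of the sequence. On all other periodic orbits every $\psi_\bi$ vanishes.

The sum of $\psi_\bi$ over a periodic orbit has one term for each occurrence, within a period, of a block $B_k^{i_k}$. That term is $\epsilon_k\,g(\mathsf e^-)f(\mathsf e^+)$, where $\mathsf e^-$ and $\mathsf e^+$ are the letters immediately before and after the occurrence.

Two occurrences of blocks cannot overlap. Exchanging $B_k^0$ and $B_k^1$ wherever they occur, for every $k$ with $i_k\ne j_k$, is therefore an involution of $\cE^\Z$ that commutes with the shift. It preserves the total return time over a period. It alters only the two middle letters of blocks, and a letter immediately before or after a block is never such a middle letter. So it induces a period-preserving bijection of the periodic orbits of $L$ that carries the sums of $\psi_\bi$ to those of $\psi_\bj$. This proves the first statement.

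If $i_k\ne j_k$, consider the periodic orbit whose itinerary repeats $\mathsf p\,B_k^{i_k}\,\mathsf q$. The sum of $\psi_\bi$ over it is positive, while the sum of $\psi_\bj$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuum}]
We may assume that $2<r<3$. Choose $\gamma<1$ and $t>0$ with
\begin{equation}\label{eq:choice}
\frac{\gamma\log\lambda}{\log\lambda+t}>\frac{r-1}2,
\end{equation}
and construct the functions $\psi_\bi$ for this $\gamma$. Pressure can be computed from periodic sums, so by Lemma \ref{lem:iso} the number $P=\Pt(L,t\psi_\bi)$ does not depend on $\bi$. The potentials $\phi_\bi=t\psi_\bi-P$ have zero pressure, and $\chi(\phi_\bi)\le P\le\log\lambda+t$.

Let $R$ be a small rectangle. There are $O(\log(1/|R|))$ values of $n$ for which both sides of $L^nR$ are shorter than $1/4$. For these $n$, a lift of $L^nR$ meets at most one lift of $W$. On it $\psi_\bi$ is a product of $\gamma$-H\"older functions of $u$ and of $s$, so $|\Delta_{L^nR}\psi_\bi|\le C|R|^\gamma$. For the other $n$, the short sides of $L^nR$ are at most $C|R|$ and decrease geometrically, so these terms sum to $O(|R|^\gamma)$. Hence
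$$
|\omega_{\phi_\bi}(R)|\le C|R|^\gamma\log(1/|R|).
$$
By \eqref{eq:compare} and \eqref{eq:choice}, each $\phi_\bi$ satisfies \eqref{eq:crit}. Theorem \ref{thm:main} gives $C^r$ realizations $T_\bi$, and by Lemma \ref{lem:iso} they all have the same unmarked orbit spectrum.

Finally, fix $\bi$. For each affine homeomorphism $A$ commuting with $L$, Lemma \ref{lem:iso} shows that $\phi_\bi\circ A$ is cohomologous to at most one $\phi_\bj$. By \eqref{eq:affine}, $T_\bi$ is therefore $C^1$ conjugate to at most countably many of the $T_\bj$. So the family meets a continuum of $C^1$ conjugacy classes, and we select one member from each.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} R. L. Adler and R. Palais, \emph{Homeomorphic conjugacy of automorphisms on the torus}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

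\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, \emph{The automorphism group of a shift of finite type}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004).

\bibitem{C} E. Cawley, \emph{The Teichm\"uller space of an Anosov diffeomorphism of $T^2$}, Invent. Math. 112 (1993).

\bibitem{Chern} S.-S. Chern, \emph{An elementary proof of the existence of isothermal parameters on a surface}, Proc. Amer. Math. Soc. 6 (1955).

\bibitem{DM} B. Dacorogna and J. Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).

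\bibitem{DTK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

\bibitem{DK} K. Drach and V. Kaloshin, \emph{Unmarked spectral rigidity of expanding circle maps}, arXiv:2511.17452.

\bibitem{E} A. Erchenko, \emph{Flexibility of Lyapunov exponents with respect to two classes of measures on the torus}, Ergodic Theory Dynam. Systems 42 (2022).

\bibitem{Franks} J. Franks, \emph{Anosov diffeomorphisms on tori}, Trans. Amer. Math. Soc. 145 (1969).

\bibitem{Ghys} \'E. Ghys, \emph{Rigidit\'e diff\'erentiable des groupes fuchsiens}, Publ. Math. IH\'ES 78 (1993).

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HK} S. Hurder and A. Katok, \emph{Differentiability, rigidity and Godbillon--Vey classes for Anosov flows}, Publ. Math. IH\'ES 72 (1990).

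\bibitem{KK} A. Katok and A. Kononenko, \emph{Cocycles' stability for partially hyperbolic systems}, Math. Res. Lett. 3 (1996).

\bibitem{KQ} T. Kucherenko and A. Quas, \emph{Realization of Anosov diffeomorphisms on the torus}, arXiv:2407.03184.

\bibitem{dlL} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992).

\bibitem{Newhouse} S. Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. 92 (1970).

\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{PR1} A. A. Pinto and D. A. Rand, \emph{Smoothness of holonomies for codimension 1 hyperbolic dynamics}, Bull. London Math. Soc. 34 (2002).

\bibitem{PR2} A. A. Pinto and D. A. Rand, \emph{Rigidity of hyperbolic sets on surfaces}, J. London Math. Soc. 71 (2005).

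\bibitem{PW} M. Pollicott and H. Weiss, \emph{Free energy as a dynamical invariant (or can you hear the shape of a potential?)}, Comm. Math. Phys. 240 (2003).

\bibitem{SY} B. Street and L. Yao, \emph{Improving the regularity of vector fields}, arXiv:2105.10120.

\bibitem{Veech} W. A. Veech, \emph{Periodic points and invariant pseudomeasures for toral endomorphisms}, Ergodic Theory Dynam. Systems 6 (1986).

\end{thebibliography}

\end{document}
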